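# All singularities and the number of growing modes of an amplifying or absorbing tight-binding chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find every singularity of the transmittance of a uniform amplifying chain of $N$ sites, at all energies and for any complex site energy. The singularities form $N$ explicit curves, and each curve switches on one growing mode as the gain increases. A purely imaginary site energy gives exactly $N-2$ singularities, and the number of growing modes follows in closed form. The known cross-over length is the length at which the last mode begins to grow. The same points give all cases of perfect absorption in an absorbing chain. With random real site energies at least $N-2-N_b$ singularities remain, where $N_b$ is the number of bound states. For an arbitrary gain profile we find the sharp threshold of total gain for a singularity, and a bound on the number of growing modes with the best leading term.

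---

Coherent amplification changes wave transport in unexpected ways. In a long sample gain lowers the stationary transmittance, much as loss does [2,3]. For the ordered tight-binding chain, studied earlier by Sen [4], Datta [1] derived the exact transmittance and reflectance at the band centre. He showed that they can diverge at a cross-over length when the number of sites is odd. Such divergences are now called spectral singularities and are identified with lasing thresholds [5]. Their time reverse is coherent perfect absorption [6]. The stationary solution stops describing the long-time response once growing modes are present [7]. One therefore needs to know where all the singularities lie and how many modes grow.

We study these questions for the equation

$$(E-\epsilon_n)c_n=c_{n-1}+c_{n+1},\qquad \epsilon_n=v_n-ig_n\quad(1\le n\le N), \tag{1}$$

with $N\ge2$ and $\epsilon_n=0$ in the two leads. The medium of Ref. [1] has $v_n=0$ and $g_n=-\eta$. The closest work on this medium is by Bögli and Štampach [8]. They reduced its eigenvalue problem to two algebraic equations and located a family of eigenvalues asymptotically for $g=N^{-2/3}$. For the imaginary barrier in the continuum, Cuenin and Stepanenko found the order of magnitude of the number of eigenvalues [9]. General upper bounds on this number are known [10,11]. For compact support the bound of Korotyaev [11] is linear in the length times the integral of the modulus of the potential. Zheng recently counted the midband singularities of a different chain, with alternating gain and loss [12]. To our knowledge neither the exact count for the uniform medium nor the best constant for a general gain profile has been obtained. We derive both below. The results are labelled (A) to (F).

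We begin with the scattering problem. Put $E=z+1/z$ and $z=e^{ik}$. We use the time factor $e^{iE\tau}$, so that $z^n$ moves to the right for $0<k<\pi$, and $g_n>0$ amplifies. Let $H$ be the $N\times N$ Hamiltonian of the sample, and let $P$ project on sites $1$ and $N$. Define $M=E-H-zP$ and

$$F(z)=z^N\det M=\det\,[\,1-zH+z^2(1-P)\,]. \tag{2}$$

This is a polynomial of degree at most $2N-2$, with $F(0)=1$. A wave $z^n$ incident from the left gives $c_0=zc_1+1-z^2$ and $c_{N+1}=zc_N$. Cramer's rule then gives the transmission amplitude

$$t=\frac{1-z^2}{F(z)}, \tag{3}$$

and incidence from the right gives the same value.

A zero of $F$ is a solution with $c_0=zc_1$ and $c_{N+1}=zc_N$. It has $c_1\ne0$, since otherwise all $c_n$ vanish. Suppose that $g_n\ge0$ and $g_1>0$. A zero with $|z|<1$ is then a normalizable state with ${\rm Im}\,E<0$, which is a growing mode. We denote the number of these zeros, counted with multiplicity, by $\nu$. For a zero with $|z|=1$, the imaginary part of $c^\dagger Mc=0$ gives

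$$\sum_n g_n|c_n|^2=\sin k\,\big(|c_1|^2+|c_N|^2\big). \tag{4}$$

Hence $0<k<\pi$, and $T=|t|^2$ diverges. We call such a zero a singularity. The number $\nu$ can change only at a singularity.

For uniform gain $g_n=g$, Eq. (4) implies $g\le\sin k$, whatever the $v_n$ and the real hopping inside the sample. When $g>1$ we can therefore scale both to zero without changing $\nu$. This leaves $F=(1+igz)^2(1+igz+z^2)^{N-2}$, and each factor has one zero in the unit disc. Thus $\nu=N$ for $g>1$.

We now take a constant site energy $\epsilon=v-ig$ with $g>0$. For real $k$ there is a unique $q=a-ib$, with $0<a<\pi$ and $b>0$, such that $E-\epsilon=2\cos q$. Explicitly,

$$v=E-2\cos a\cosh b,\qquad g=2\sin a\sinh b. \tag{5}$$

Expanding the determinant gives $\det M=U_N-2zU_{N-1}+z^2U_{N-2}$, where $U_m=\sin[(m+1)q]/\sin q$. With $w=\tan(q/2)/\tan(k/2)$, the transmission amplitude and the reflectance are

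$$\frac{z^{-N}}{t}=\Big(\cos\frac{Nq}2-iw\sin\frac{Nq}2\Big)\Big(\cos\frac{Nq}2-\frac iw\sin\frac{Nq}2\Big),\qquad R=T\left|\frac{\epsilon\sin Nq}{2\sin k\sin q}\right|^2. \tag{6}$$

These are the usual Fabry–Pérot expressions, and they reduce to those of Ref. [1] at $E=v=0$. They show that $R$ and $T$ diverge together. The two factors correspond to the two equations of Ref. [8]. They cannot vanish simultaneously, because $w^2=1$ would require $\epsilon=0$.

A singularity therefore occurs precisely when

$$\tan\frac k2=i\tan\frac q2\,\tan\frac u2,\qquad u=Nq-j\pi=\theta-iNb, \tag{7}$$

where $j$ is even for the first factor and odd for the second. The right-hand side equals

$$\frac{(\sin a\sinh Nb+\sinh b\sin\theta)+i(\sin a\sin\theta-\sinh b\sinh Nb)}{(\cos a+\cosh b)(\cos\theta+\cosh Nb)}.$$

It is real if and only if

$$\sinh b\,\sinh Nb=\sin a\,\sin\theta. \tag{8}$$

This forces $\sin\theta>0$, so we may choose $j\in\{0,\dots,N-1\}$ with $0<\theta=Na-j\pi<\pi$. The right-hand side of Eq. (7) is then positive, as required.

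Conversely, take any $a$ between $j\pi/N$ and $(j+1)\pi/N$. Equation (8) fixes $b>0$, Eq. (7) fixes $k$, and Eq. (5) fixes $\epsilon$. So the singularities form exactly $N$ smooth curves, labelled by $j$. (Similar parametrizations have been used for a different question about Kac–Murdock–Szegő matrices [13].) On these curves Eq. (7) gives

$$\cos k=\frac{1+\cos q\cos u}{\cos q+\cos u},\qquad s\equiv\sin k=\frac{i\sin q\sin u}{\cos q+\cos u},\qquad \epsilon=\frac{2\sin^2q}{\cos q+\cos u}. \tag{9}$$

In particular $\epsilon=-2is\sin q/\sin u$, and its real part shows that

$$v\ \text{ has the sign of }\ \cot\theta\,\tanh Nb-\cot a\,\tanh b. \tag{10}$$

The reflection $(E,v,a,\theta)\to(-E,-v,\pi-a,\pi-\theta)$ exchanges the curves $j$ and $N-1-j$.

The main step is to show that a zero of $F$ always enters the disc as the gain increases. Let $\Psi(k,\epsilon)$ be the logarithm of the ratio of the two sides of Eq. (7). Then $d\Psi=dk/s-(1/\sin q+N/\sin u)\,dq$. We insert

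$$\sin q\,dq=s\,dk+\tfrac12d\epsilon,\qquad \sin^2q=s^2+\tfrac12E\epsilon-\tfrac14\epsilon^2,\qquad \frac{\sin q}{\sin u}=\frac{i\epsilon}{2s}.$$

At a singularity this gives

$$-4s\sin^2q\;d\Psi=\epsilon\,(\epsilon-2E+2iNs)\,dk+(2s+iN\epsilon)\,d\epsilon. \tag{11}$$

The coefficient of $dk$ is nonzero because $g\le s$, so the zero of $F$ is simple. Its motion obeys ${\rm Im}\,(dk/dg)=-{\rm Re}\,(dk/d\epsilon)$. By Eq. (11) this has the sign of

$$Q=2s(v^2-g^2)-4sEv+4Ns^2g-Ng|\epsilon|^2+2N^2s|\epsilon|^2.$$

Using $g\le s$ again, we obtain

$$Q>2s\,\big[\,N(N-\tfrac12)|\epsilon|^2-2Ev\,\big]. \tag{12}$$

We show that the bracket is never negative.

First let $j=0$, so that $\theta=Na$ and $a<\pi/2$. Then $v<0$ by Eq. (10). For $\theta\ge\pi/2$ this is immediate. For $\theta<\pi/2$ it follows from $\tan Na>N\tan a$ and $\tanh Nb<N\tanh b$. If $E\ge0$, the bracket is positive. If $E<0$, Eq. (5) gives $v<E$, and so $2Ev<2v^2<N(N-\frac12)|\epsilon|^2$. The case $j=N-1$ follows by reflection.

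Next let $1\le j\le N-2$. Then $N\ge3$ and $\sin a>\sin(\pi/N)\ge3\sqrt3/(2N)$. If $b>1/N$, Eq. (5) gives $|\epsilon|\ge g>3\sqrt3/N^2$. If $b\le1/N$, Eq. (9) gives

$$|\epsilon|\ge\frac{2\sin^2a}{\cosh\frac13+\cosh1}>\frac{27}{2N^2}\cdot\frac1{2.7}=\frac5{N^2}.$$

In either case $N(N-\frac12)|\epsilon|^2>\frac{25}6|\epsilon|>2Ev$. Hence $Q>0$ at every singularity.

Along one of the curves $dk/da$ cannot vanish. If it did, Eq. (11) would give $d\epsilon=0$, hence $dq=0$, although ${\rm Re}\,q=a$. So $k$ is a valid parameter, and $Q>0$ means that $dv/dk<0$. The end points follow from Eq. (9) with $b\to0$ and $\theta\to0$ or $\pi$. Since $\nu=N$ for $g>1$, we have proved the following.

**(A)** *Along the $j$-th curve, $k$ increases from $0$ to $\pi$ and $v$ decreases strictly through the interval*

$$I_j=\Big(-2-2\cos\frac{(j+1)\pi}N,\ \ 2-2\cos\frac{j\pi}N\Big).$$

*The curve is thus a graph $g=g^{(j)}(v)$ over $I_j$. Every singularity is a simple zero of $F$ that enters the disc as $g$ increases. For all real $v$ and all $g>0$,*

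$$\nu=N-\#\{\,j:\ v\in I_j,\ \ g\le g^{(j)}(v)\,\}. \tag{13}$$

We now turn to the perfectly amplifying medium, $v=0$, where the thresholds can be made explicit. By Eq. (10), $\cot a\tanh b$ and $\cot\theta\tanh Nb$ have a common value $\omega$, which has the sign of $E$. Equation (8) becomes

$$(\omega^2+\tanh^2b)(\omega^2+\tanh^2Nb)=(1-\tanh^2b)(1-\tanh^2Nb).$$

Its only admissible root is $\omega^2=1-\tanh^2b-\tanh^2Nb$. This requires $b\le b_*$, where $\sinh b_*\sinh Nb_*=1$. It follows that $\sin a=\tanh b\cosh Nb$ and $\sin\theta=\cosh b\tanh Nb$. Equation (5) then gives

$$\sin k=\sinh b\,\sinh Nb,\qquad g=2\sinh b\,\tanh b\,\cosh Nb. \tag{14}$$

For $E\ge0$ both $a$ and $\theta$ lie in $(0,\pi/2]$. The remaining condition $Na-\theta=j\pi$ reads $\Phi(b)=j\pi$, where

$$\Phi(b)=N\arcsin(\tanh b\cosh Nb)-\arcsin(\cosh b\tanh Nb). \tag{15}$$

With $k$ given by Eq. (14), differentiation yields

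$$\Phi'(b)\cos k=N\Big(\frac{\cosh Nb}{\cosh b}-\frac{\cosh b}{\cosh Nb}\Big)+(N^2-1)\sin k>0.$$

So $\Phi$ increases from $\Phi(0)=0$ to $\Phi(b_*)=(N-1)\pi/2$. Together with (A), this gives the next result.

**(B)** *The perfectly amplifying chain has exactly $N-2$ singular pairs $(E,g)$. They are given by Eq. (14), with $E=\pm2\cos k$, at the roots of $\Phi(b)=j\pi$ for $1\le j\le(N-1)/2$. Put $g_*=2\sinh b_*$. The number of growing modes is*

$$\nu=2\left\lceil\Phi(b)/\pi\right\rceil\quad(0<g\le g_*),\qquad\nu=N\quad(g>g_*), \tag{16}$$

*where $b$ is determined from $g$ by Eq. (14), and $\lceil x\rceil$ is the least integer not below $x$.*

The singularity of Ref. [1] is the case $j=(N-1)/2$, $E=0$, which exists only for odd $N$. The other singularities occur in pairs at $\pm E$, for both parities of $N$. With $|\eta|=2\sinh\xi$, the inequality $|\eta|>g_*$ is equivalent to

$$N>\frac1{2\xi}\ln\frac{\cosh\xi+1}{\cosh\xi-1}.$$

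The right-hand side is the cross-over length of Ref. [1]. Beyond it all $N$ modes grow, and two of them grow for every $g>0$.

For fixed $j$ and large $N$ we put $b=\beta/N$. Equations (14) and (15) become

$$gN^2\to2\beta^2\cosh\beta,\qquad\Phi\to\varphi(\beta)\equiv\beta\cosh\beta-\arctan\sinh\beta. \tag{17}$$

The first singularity has $\beta\approx1.63$, so $gN^2\approx14.1$. For weak gain it is met at a length of order $g^{-1/2}$, far below the cross-over length $(2/g)\ln(4/g)$. If instead $G=Ng$ is fixed and $N\to\infty$, then $Nb\sim\ln N$, and Eq. (16) gives $\nu\sim NG/(\pi\ln N)$.

The absorbing medium follows by complex conjugation. At real $E$, a purely outgoing solution for $v-ig$ becomes a purely incoming solution for $v+ig$, and conversely. Results (A) and (B) therefore list all cases in which waves incident from both leads are absorbed completely. A perfectly absorbing chain has exactly $N-2$ such pairs $(E,\eta)$.

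We next allow arbitrary real $v_n$, keeping the gain uniform. Reference [1], working at $E=0$, concluded that randomness removes the singularities. The conclusion changes when all energies are considered. At $g=0$ the zeros of $F$ in the disc are the $N_b$ bound states of the passive chain. Also $|t|\le1$, so $|F|\ge|1-z^2|$ on the circle. The only possible zeros there are thus simple zeros at $z=\pm1$. Hence $\nu\le N_b+2$ for small $g$, while $\nu=N$ for $g>1$. The difference must pass through the circle.

**(C)** *For every choice of the real site energies there are at least $N-2-N_b$ singular pairs $(E,g)$ with $0<g\le1$, counted with multiplicity. The ordered chain attains this bound.*

We now set $v_n=0$ and let the gain profile $g_n\ge0$ be arbitrary. Put

$$G=\sum_ng_n,\qquad L=N-1,\qquad\gamma_n=\frac{g_n}{2\sin k}.$$

The zeros of $F$ are symmetric under $z\to-\bar z$. Consider the solution that equals $z^{-n}$ in the left lead. Between neighbouring sites write it as $Az^n+Bz^{-n}$, and let $\rho=Az^{2n}/B$. Initially $\rho=0$ and $B=1$, and finally $B=1/t$. A step to the next site multiplies $\rho$ by $z^2$. By Eq. (1), crossing site $n$ has the effect

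$$B\to B\,[1-\gamma_n(1+\rho)],\qquad\frac1{1+\rho}\to\frac1{1+\rho}-\gamma_n. \tag{18}$$

Iterating for $A$ and $B$ gives the finite series

$$\frac{2\sin k}t=2\sin k+\sum_{l\ge1}(-1)^l\sum_{n_1<\dots<n_l}g_{n_1}\cdots g_{n_l}\prod_{m=1}^{l-1}\frac{1-z^{2(n_{m+1}-n_m)}}{2\sin k}. \tag{19}$$

We need two estimates in terms of $\Gamma=G/(2|\sin k|)$. First let $|z|\le1$ and $\Gamma<1$, and put $\Gamma_n=\sum_{m<n}|\gamma_m|$. Induction in Eq. (18) gives $1+|\rho|\le1/(1-\Gamma_n)$ on arrival at site $n$. The logarithm of the $n$-th factor of $B$ then has modulus at most $\ln[(1-\Gamma_n)/(1-\Gamma_{n+1})]$. Hence $F\ne0$ and

$$|\arg t|\le-\ln(1-\Gamma)\qquad(|z|\le1,\ \Gamma<1). \tag{20}$$

In particular, all zeros in the closed disc obey $2|\sin k|\le G$, which is the known enclosure [14].

Second, let $-\pi<k<0$, so that $\gamma_n\le0$. The condition $|\rho|\le1$ is equivalent to ${\rm Re}\,[1/(1+\rho)]\ge\frac12$, and it is preserved. Each factor of $B$ has real part at least $1$ and imaginary part at most $|\gamma_n|$ in modulus. Therefore

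$$|\arg t|\le\Gamma\qquad(-\pi<k<0). \tag{21}$$

In both estimates $\arg t$ is a continuous branch, defined by summing the principal arguments of the factors.

Our first result for a general profile concerns the onset of singularities.

**(D)** *Let $g_1,g_N>0$ and $G<2\sin(\pi/2L)$. Then there is no singularity and $\nu=2$. For every $G>2\sin(\pi/2L)$ some profile has a singularity.*

Suppose that there is a singularity under the first assumption. By symmetry we may take $0<k\le\pi/2$, and then $2\sin k\le G$ gives $2kL<\pi$. Regard the crossing of a site as a continuous shift of $y=1/(1+\rho)$ to the left. The variable $y$ starts at $1$ and ends at $0$. There is thus a first moment at which $|\rho|=1$, and after it $|\rho|\ge1$. A shift preserves each of the half-planes ${\rm Im}\,\rho>0$ and ${\rm Im}\,\rho<0$. During a shift

$$\frac{d\arg\rho}{d\gamma}=\big(|\rho|-|\rho|^{-1}\big)\sin(\arg\rho).$$

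Let $L_1$ steps precede this moment and $L_2$ steps follow it, so that $L_1+L_2=L$. On the first site $\rho$ is positive. Each step adds $2k$ to $\arg\rho$, and the shifts can only reduce it. At the chosen moment, therefore, $0<\arg\rho\le2kL_1<\pi$ if $L_1>0$, and $\rho=1$ if $L_1=0$.

Now run backwards from the last site, where $\rho$ is again positive. Each step subtracts $2k$, and the reversed shifts can only increase $\arg\rho$. At the same moment, therefore, $-\pi<-2kL_2\le\arg\rho<0$ if $L_2>0$, and $\rho=1$ if $L_2=0$. These two conclusions are incompatible because $L\ge1$. So there is no singularity.

We can now scale the profile towards zero without changing $\nu$. In this limit $F\to1-z^2$, so only two zeros lie in $|z|<2$. By Eq. (19) they satisfy

$$2\sin k=G+i\sum_{m<n}(n-m)g_mg_n+O(G^3),$$

which is the familiar weak-coupling expansion [15]. The zero near $z=1$ has ${\rm Im}\,k>0$, and its mirror image near $z=-1$ is also in the disc. Hence $\nu=2$.

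For the last statement of (D), put all the gain on the two end sites. Equation (19) shows that the zeros obey

$$(2\sin k-g_1)(2\sin k-g_N)=g_1g_Nz^{2L}. \tag{22}$$

At $k=\pi/2L$ this reads $g_1g_N=\sin k\,(G-2\sin k)$. The right-hand side never exceeds $G^2/8$, so positive $g_1$ and $g_N$ with sum $G$ exist whenever $G>2\sin k$. This proves (D).

We next ask how many modes a given total gain can excite.

**(E)** *Let $G=2\sin\kappa$ with $0<\kappa\le\pi/2$. For every profile,*

$$\nu\le\frac{2L\kappa}\pi+4\sqrt{L\kappa}+2. \tag{23}$$

*The profile $g_1=g_N=G/2$ has exactly $\nu=2\lceil L\kappa/\pi\rceil$. The leading term of Eq. (23) is therefore the best possible.*

The argument is in the spirit of the Erdős–Turán theorem [16]. Let $C$ be a union of arcs of the unit circle on which $F\ne0$, and let its complement have length $\alpha$. For a zero $z_0$ of $F$, the argument of $e^{ik}-z_0$ changes at the rate ${\rm Re}\,(1-z_0/z)^{-1}$.

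If $|z_0|\le1$, this rate is at least $\frac12$, so the change along $C$ is at least $\pi-\alpha/2$. If $|z_0|>1$, the rate is at most $\frac12$ and integrates to zero around the circle, so the change along $C$ is at least $-\alpha/2$. Since $F$ has at most $2L$ zeros,

$$\pi\nu\le L\alpha+\Delta_C\arg F. \tag{24}$$

For $\delta>0$, let $C$ consist of the arcs $\kappa+\delta\le k\le\pi-\kappa-\delta$ and $-\pi+\delta\le k\le-\delta$. An arc is omitted if it is empty. In all cases $\alpha\le2\kappa+4\delta$.

At the ends of the first arc $\Gamma=\sin\kappa/\sin(\kappa+\delta)$. Put $\lambda=\delta/(\kappa+\delta)$. The cosine is concave and nonnegative on $[0,\kappa+\delta]$, so the final fraction $\lambda$ of this interval carries at least the fraction $\lambda^2$ of its integral. Thus $1-\Gamma\ge\lambda^2$, and Eq. (20) gives $|\arg t|\le2\kappa/\delta$ at each end. At the ends of the second arc, Eq. (21) gives $|\arg t|\le\pi\kappa/(2\delta)$.

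The factor $1-z^2$ in Eq. (3) contributes at most $2\pi$ to $\Delta_C\arg F$. Hence

$$\pi\nu\le2L\kappa+4L\delta+2\pi+(4+\pi)\kappa/\delta.$$

The choice $\delta=\sqrt{\kappa/L}$ gives Eq. (23), because $8+\pi<4\pi$.

For $g_1=g_N=G/2$, Eq. (22) factorizes into $4\sin k=G(1\pm z^L)$. Its singularities are at $k=m\pi/L$ and $G=2\sin(m\pi/L)$, for $m=1,\dots,L-1$. Each is a simple zero with $dk/dG=2/(4\cos k-iGL)$, so it enters the disc as $G$ increases. Starting from $\nu=2$, we obtain $\nu=2\lceil L\kappa/\pi\rceil$. This proves (E). At fixed $G\le2$, uniform gain thus excites fewer modes than the best profile by a factor of order $\ln N$ (see Table I).

Finally we pass to the operator $-d^2/dx^2+ih(x)$ on the line. Here $h\ge0$ is integrable and supported in $[0,1]$, and $\mathcal G=\int h$. Take $k=p/N$, and let $Ng_n$ be the integral of $h$ over the $n$-th cell of length $1/N$.

Multiply Eq. (19) by $N$. For bounded $p$ its $l$-th term is bounded by $({\rm const}\cdot\mathcal G)^l/l!$, and it converges to the corresponding term of the Born series. The sum therefore converges locally uniformly to the Jost function $J(p)$. The zeros of $J$ with ${\rm Im}\,p>0$ give the eigenvalues $p^2$.

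The enclosure $2|\sin k|\le\mathcal G/N$ keeps $p$ bounded for half of the lattice zeros in the disc. The other half are their mirror images. By Hurwitz's theorem the number of eigenvalues is at most $\liminf\nu/2$. It equals $\lim\nu/2$ when $J$ has no real zero.

For constant $h$, put $\sqrt{p^2-ih}=a-i\beta$ with $a,\beta>0$. One has $J(0)\ne0$. At any other real zero, the calculation leading to Eqs. (8) and (10) gives $a\sin\theta=\beta\sinh\beta$ and $a\cot\theta\tanh\beta=\beta$, with $\theta=a-j\pi$. Hence $a=\beta\cosh\beta$, $h=2\beta^2\cosh\beta$ and $\varphi(\beta)=j\pi$. Equations (16), (17) and (23) now give the last result.

**(F)** *The number of eigenvalues is at most $\mathcal G/(2\pi)+\sqrt{2\mathcal G}+1$. For constant $h=2\beta^2\cosh\beta$, with $\varphi(\beta)/\pi$ not an integer, it is exactly*

$$\left\lceil\frac{\beta\cosh\beta-\arctan\sinh\beta}{\pi}\right\rceil. \tag{25}$$

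The constant $1/(2\pi)$ cannot be lowered. For two equal point gains at $x=0$ and $x=1$, the zeros of $J$ obey $4p=\mathcal G(1\pm e^{ip})$ with $p\ne0$. None is real unless $\mathcal G/2\pi$ is an integer. Apart from these values, (E) gives $\lceil\mathcal G/2\pi\rceil$ eigenvalues, and by Hurwitz's theorem they persist when the point gains are replaced by narrow bumps. For dissipative potentials on the line this fixes the best constant in a bound of the type of Ref. [11]. Equation (25) replaces the order-of-magnitude count of Ref. [9] by an exact one.

In conclusion, we have determined all singularities of the uniform amplifying chain, for every length, energy and complex site energy. Each adds one growing mode, which gives the exact counts (13) and (16). The midband singularity of Ref. [1] is the last of $N-2$, and two modes grow at any nonzero gain. Real disorder cannot reduce the number of singularities below $N-2-N_b$. For an arbitrary gain profile, singularities first become possible at total gain $2\sin(\pi/2L)$. To leading order, the largest number of growing modes is obtained by pumping the two end sites. We have not decided whether the square-root term in Eq. (23) can be removed, or whether $2\lceil L\kappa/\pi\rceil$ is the exact maximum.

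**TABLE I.** Number of growing modes for purely imaginary site energies. The total gain is $G=2\sin\kappa\le2$, and $L=N-1$.

| Profile | $\nu$ for any $N\ge2$ | $N\to\infty$ at fixed $G$ |
|---|---|---|
| Uniform | Eq. (16) | $\sim NG/(\pi\ln N)$ |
| Two equal end sites | $2\lceil L\kappa/\pi\rceil$ | $\sim2N\kappa/\pi$ |
| Arbitrary | $\le2L\kappa/\pi+4\sqrt{L\kappa}+2$ | $\le(1+o(1))\,2N\kappa/\pi$ |

---

[1] P. K. Datta, *Transmission and reflection in a perfectly amplifying and absorbing medium*, arXiv preprint (June 1998); Phys. Rev. B **59**, 10980 (1999).

[2] Z. Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[3] J. C. J. Paasschens, T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[4] A. K. Sen, Mod. Phys. Lett. B **10**, 125 (1996).

[5] A. Mostafazadeh, Phys. Rev. Lett. **102**, 220402 (2009); Phys. Rev. A **83**, 045801 (2011); S. Longhi, Phys. Rev. B **80**, 165125 (2009).

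[6] Y. D. Chong, L. Ge, H. Cao and A. D. Stone, Phys. Rev. Lett. **105**, 053901 (2010).

[7] X. Jiang, Q. Li and C. M. Soukoulis, Phys. Rev. B **59**, R9007 (1999); X. Ma and C. M. Soukoulis, Physica B **296**, 107 (2001).

[8] S. Bögli and F. Štampach, arXiv:2004.09794.

[9] J.-C. Cuenin, arXiv:2102.12706; A. Stepanenko, arXiv:2010.05663.

[10] R. L. Frank, A. Laptev and O. Safronov, arXiv:1601.03122; A. Hulko, Bull. Math. Sci. **7**, 219 (2017).

[11] E. Korotyaev, Lett. Math. Phys. **110**, 1 (2020).

[12] C. Zheng, arXiv:2605.10657.

[13] G. Fikioris and T. K. Mavrogordatos, arXiv:1812.06437.

[14] A. A. Abramov, A. Aslanyan and E. B. Davies, J. Phys. A **34**, 57 (2001); O. O. Ibrogimov and F. Štampach, arXiv:1903.08620.

[15] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[16] P. Erdős and P. Turán, Ann. Math. **51**, 105 (1950).
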